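\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Nonexistence of highly charged elastic drops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Goldman--Novaga--R\"oger model of charged elastic drops, whose energy is a sum of perimeter, bending energy and Riesz repulsion. In the plane we prove that there is no minimizer at large charge, for every Riesz exponent. The main input is a lower bound for connected sets which is precise enough to distinguish one long strip from many thin rings. In three dimensions we prove nonexistence for the Coulomb interaction.
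\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and Main Theorem}

Goldman, Novaga and R\"oger \cite{GNR} added a bending term to Gamow's liquid drop model \cite{Gamow} in order to describe charged drops with an elastic boundary. Let $d\in\{2,3\}$. We call a bounded open set $E\subset\R^d$ \emph{admissible} if near each boundary point it is, after a rotation, the region above the graph of a function in $C^1\cap W^{2,2}$. For $\lambda,Q>0$ and $\alpha\in(0,d)$ its energy is
\begin{equation}
\cF(E)=\lambda P(E)+W(E)+QV(E),\qquad
V(E)=\iint_{E\times E}\frac{dx\,dy}{\abs{x-y}^{d-\alpha}}.
\end{equation}
Here $P$ is the perimeter, $W(E)=\int_{\partial E}\kappa^2$ is the elastic energy if $d=2$, and $W(E)=\frac14\int_{\partial E}H^2$ is the Willmore energy if $d=3$. By scaling we may fix the volume to be one, which leads to the problem
\begin{equation}\label{eq:problem}
\inf\{\cF(E): E\subset\R^d\text{ admissible},\ \abs E=1\}.
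\end{equation}
Our main theorem settles the question of nonexistence at large charge in the plane.

\begin{theorem}\label{thm:main}
Let $d=2$. For every $\alpha\in(0,2)$ and $\lambda>0$ there is $Q_0<\infty$ such that \eqref{eq:problem} is not attained for $Q\geq Q_0$. For $\alpha<1$ one can take
\[
Q_0=C_\alpha\Bigl(\lambda^{-\frac{1-\alpha}{2\alpha}}+\lambda^{\frac{3+\alpha}{2}}\Bigr).
\]
\end{theorem}

In space we reach the Coulomb exponent $\alpha=2$ and go slightly past it.

\begin{theorem}\label{thm:space}
Let $d=3$. There are absolute constants $\delta_0,C>0$ such that \eqref{eq:problem} is not attained if $2-\delta_0\leq\alpha<3$ and
$Q\geq C\bigl(\lambda^{-\frac{3-\alpha}{2}}+\lambda^{\frac{3+\alpha}{2}}\bigr)$.
\end{theorem}

\begin{remark}
The exponents $\alpha<2-\delta_0$ in $\R^3$ are not treated here. We also do not claim that the dependence of the thresholds on $\lambda$ is optimal.
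\end{remark}

Minimizers at small charge are identified in \cite{GNR}; in the plane they are disks or centered annuli. The nonexistence argument of that paper bounds the diameter of a minimizer by its energy and requires $\alpha>d-1$. To our knowledge all exponents $\alpha\leq d-1$ have remained open.

Much more is known without the bending term. Nonexistence at large volume was proven by Kn\"upfer--Muratov \cite{KM1,KM2} and Lu--Otto \cite{LO}, and by Frank--Killip--Nam \cite{FKN} and Frank--Nam \cite{FN} with an averaged slicing argument. In $\R^3$ the exact threshold was recently found by Chodosh--Gianocca \cite{CG} for the Coulomb kernel, and the preprint of Deng--Luo \cite{DL} extends this to all Riesz kernels. The large volume arguments in \cite{KM1,KM2,LO,FKN,FN} cut the drop into pieces. A cut creates corners, which have infinite bending energy. We therefore do not modify the minimizer, but bound the energy of every connected set from below.

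In Section~\ref{sec:diam} we review the diameter argument and explain where it stops. Section~\ref{sec:coulomb} treats the kernel $\abs{x}^{-1}$ and contains the proof of Theorem~\ref{thm:space}. Sections~\ref{sec:strip} and~\ref{sec:thin} provide an inequality for straight strips and a description of thin planar sets. They are combined in Section~\ref{sec:proof} to prove Theorem~\ref{thm:main}.

\section{Diameter Argument}\label{sec:diam}

An admissible set has finitely many components, and their closures are disjoint. Moving one of them far away keeps $P$ and $W$ fixed and strictly decreases $V$. Hence \emph{every minimizer is connected}. For the same reason, the infimum is at most the sum of the energies of any finite family of admissible sets with the prescribed total volume.

In the plane our trial sets are the rings
\[
S_{\rho,a}=\{x\in\R^2:\rho-a/2<\abs x<\rho+a/2\},\qquad 0<a\leq\rho.
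\]
They satisfy
\begin{equation}\label{eq:ring-local}
\abs{S_{\rho,a}}=2\pi\rho a,\qquad P(S_{\rho,a})=4\pi\rho,\qquad
W(S_{\rho,a})=\frac{4\pi\rho}{\rho^2-a^2/4}.
\end{equation}
The interaction of two parallel segments at distance $\abs r$ is
\begin{equation}\label{eq:K}
K_r(a,a')=\int_0^a\!\int_0^{a'}\bigl(r^2+(y-y')^2\bigr)^{\frac\alpha2-1}dy'\,dy
\leq aa'\abs r^{\alpha-2}.
\end{equation}
The points with polar coordinates $(\rho+y,\vartheta)$ and $(\rho+y',\vartheta')$ have squared distance
\[
(y-y')^2+\Bigl(1+\frac y\rho\Bigr)\Bigl(1+\frac{y'}\rho\Bigr)r^2,
\qquad r=2\rho\abs{\sin\frac{\vartheta-\vartheta'}2}.
\]
Using $r$ as an integration variable, we obtain
\begin{equation}\label{eq:ring-riesz}
V(S_{\rho,a})\leq\Bigl(1+\frac{Ca}{\rho}\Bigr)\,4\pi\rho
\int_0^{2\rho}\frac{K_r(a,a)}{\sqrt{1-r^2/(4\rho^2)}}\,dr.
\end{equation}

\begin{proposition}[Goldman--Novaga--R\"oger \cite{GNR}]\label{prop:GNR}
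Theorem~\ref{thm:main} holds for $1<\alpha<2$.
\end{proposition}

\begin{proof}
A connected set has diameter at most $P(E)/2$, and so
\[
\cF(E)\geq\lambda P(E)+QP(E)^{\alpha-2}\geq c_{\alpha,\lambda}\,Q^{1/(3-\alpha)}.
\]
By \eqref{eq:ring-local}--\eqref{eq:ring-riesz}, a family of $n$ rings of radius one and area $1/n$ has total energy at most $C_{\alpha,\lambda}(n+Q/n)$. For $n=\lceil\sqrt Q\,\rceil$ this is of order $Q^{1/2}$. Since $1/(3-\alpha)>1/2$, no connected set is minimal for large $Q$.
\end{proof}

\begin{remark}
For $\alpha<1$ a straight strip has finite Riesz energy per unit length. One long strip and many large rings then have the same energy to leading order, so a comparison of growth rates cannot succeed. We will instead compare the next order, in which the rings are better.
\end{remark}

\section{The Coulomb Kernel}\label{sec:coulomb}

For the kernel $\abs x^{-1}$, connectedness produces a logarithm in the Riesz energy. Logarithms of this kind are also used at borderline exponents of the liquid drop model, see \cite{KM2,FN}. In the plane the rings produce a logarithm as well, and we have to keep track of constants.

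\begin{proposition}\label{prop:one}
Theorem~\ref{thm:main} holds for $\alpha=1$.
\end{proposition}

\begin{proof}
Fix $\lambda$ and let $Q\to\infty$. Consider equal rings of radius $\rho=\sqrt{2/\lambda}$ whose central circles have total length $L$. Their width is $a=1/L$. We have $\int_0^aK_r(a,a)\,dr=Ca^2$ by scaling, so by \eqref{eq:K} the integral in \eqref{eq:ring-riesz} is at most $a^2(\log L+C_\lambda)$. The total energy is therefore at most
\[
(1+o(1))\Bigl(3\lambda L+\frac{2Q\log L}{L}\Bigr).
\]
We choose the number of rings so that $L^2=(1+o(1))\,Q\log Q/(3\lambda)$. It follows that a minimizer $E$ satisfies
\begin{equation}\label{eq:one-upper}
\cF(E)^2\leq(12+o(1))\,\lambda Q\log Q.
\end{equation}

For the lower bound we use the inequalities of Sz.-Nagy \cite{Nagy}: the $r$-neighborhood of a Jordan curve of length $l$ has area at most $lr$ inside the curve and at most $lr+\pi r^2$ outside. Write $P=P(E)$. Since $E$ is connected, we may apply these bounds to the outer boundary and to the holes. The $r$-neighborhood of $E$ thus has area at most
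\[
1+Pr+\pi r^2\leq(1+Pr)(1+\pi r/P).
\]
We also use the planar form of the Fefferman--de la Llave formula \cite{FdL},
\[
\frac1{\abs{x-y}}=\frac38\int_0^\infty\abs{B(x,r)\cap B(y,r)}\,\frac{dr}{r^4}.
\]
To check the constant, take $\abs{x-y}=2$ and $r=1/\cos\vartheta$. The integral becomes $2\int_0^{\pi/2}(\vartheta-\sin\vartheta\cos\vartheta)\sin\vartheta\,d\vartheta=4/3$.

The function $z\mapsto\abs{E\cap B(z,r)}$ has integral $\pi r^2$ and vanishes outside the $r$-neighborhood of $E$. By the Cauchy--Schwarz inequality,
\begin{align*}
V(E)&=\frac38\int_0^\infty\!\int_{\R^2}\abs{E\cap B(z,r)}^2dz\,\frac{dr}{r^4}\\
&\geq\frac{3\pi^2}{8}\int_0^\infty\frac{dr}{(1+Pr)(1+\pi r/P)}
\geq\frac{3\pi^2}{8}\,\frac{\log(P^2/\pi)}{P}.
\end{align*}
As $P^2\geq4\pi$, this and \eqref{eq:one-upper} give $P^2\geq c_\lambda Q/\log Q$. Consequently
\[
\cF(E)^2\geq4\lambda P\,QV(E)\geq\Bigl(\frac{3\pi^2}{2}-o(1)\Bigr)\lambda Q\log Q.
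\]
Since $3\pi^2/2>12$, this contradicts \eqref{eq:one-upper} for large $Q$.
\end{proof}

In three dimensions we use a consequence of Simon's monotonicity formula \cite{Simon}; see the appendix of \cite{KS} for surfaces that are not smooth. There is an absolute constant $c>0$ such that for admissible $\Omega\subset\R^3$ and $p\in\partial\Omega$
\begin{equation}\label{eq:simon}
\int_{\partial\Omega\cap B(p,1)}\Bigl(1+\frac{H^2}4\Bigr)d\cH^2\geq c.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
Let $s=3-\alpha\in(0,3/2]$. All constants in this proof are absolute. Suppose that $E$ is a minimizer, and put $\Omega=\lambda^{1/2}E$, $m=\abs\Omega=\lambda^{3/2}$ and $q=Q\lambda^{s/2}$. Then
\[
\cF(E)=P(\Omega)+W(\Omega)+q\,m^{-2}V(\Omega).
\]
Assume that $q\geq\max\{1,m^2\}$. We compare $\Omega$ with $\lceil\sqrt q\,\rceil$ equal spherical shells of outer radius one. Each has volume at most one and hence inner radius at least $1/2$. The mean of $\abs{x-\cdot}^{-s}$ over a sphere of radius at least $1/2$ is bounded uniformly in $x$ and $s$. Therefore
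\begin{equation}\label{eq:space-upper}
\cF(E)\leq C\sqrt q.
\end{equation}

Let $x_1,\dots,x_n$ be a maximal family of points of $\Omega$ with mutual distances at least $4$. Each of the disjoint balls $B(x_i,2)$ contains either a unit ball lying in $\Omega$ or a unit ball centered on $\partial\Omega$. By \eqref{eq:simon} and \eqref{eq:space-upper}, $n\leq C(m+\cF(E))\leq C\sqrt q$. Fix an integer $N$ with $\max\{2n,\sqrt q\}\leq N\leq C\sqrt q$.

The balls $B(x_i,4)$ cover the connected set $\Omega$, so the graph that joins $x_i$ to $x_j$ when $\abs{x_i-x_j}<8$ is connected. Walking around a spanning tree and recording the times of first visit, we find distinct $t_i\in\{1,\dots,N\}$ with $\abs{x_i-x_j}\leq8\abs{t_i-t_j}$. Partition $\Omega$ into measurable sets $\Omega_i\subset B(x_i,4)$ and let $p_i=\abs{\Omega_i}/m$. Dividing $\{1,\dots,N\}$ into blocks of length $k$ and applying the Cauchy--Schwarz inequality gives
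\[
\sum_{\abs{t_i-t_j}<k}p_ip_j\geq\frac1{\lceil N/k\rceil}\geq\frac{\min\{k,N\}}{2N},\qquad k\geq1.
\]
We multiply by $k^{-s}-(k+1)^{-s}$ and sum over $k$ to obtain
\[
m^{-2}V(\Omega)\geq8^{-s}\sum_{i,j}\frac{p_ip_j}{(1+\abs{t_i-t_j})^s}\geq\frac{8^{-s}}{2N}\sum_{k=1}^Nk^{-s}.
\]
Together with \eqref{eq:space-upper} this shows $\sum_{k\leq\sqrt q}k^{-s}\leq C_1$.

Choose $k_0$ with $\sum_{k\leq k_0}k^{-1}>2C_1$, and then $\delta_0\in(0,1/2]$ with $k_0^{-\delta_0}\geq1/2$. For $s\leq1+\delta_0$ we reach a contradiction as soon as $q\geq\max\{k_0^2,\lambda^3\}$. This follows from the stated condition on $Q$ with $C=k_0^2$.
\end{proof}

\section{Strip Inequality}\label{sec:strip}

From now on $d=2$ and $0<\alpha<1$, and the constants $c,C>0$ depend only on $\alpha$. The Riesz energy per unit length of a straight strip of width $a$ is
\[
\int_\R K_r(a,a)\,dr=\beta a^{1+\alpha},\qquad\beta=\beta(\alpha)\in(0,\infty).
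\]
We define the least energy per unit area of a strip by
\[
e_*=\min_{a>0}\frac{2+\beta a^{1+\alpha}}{a}.
\]
Let $a_*$ be the optimal width, and fix $M=\max\{a_*,(8e_*)^{1/\alpha}\}$. The function $a\mapsto a^{1+\alpha}$ is uniformly convex on $[0,M]$, so
\begin{equation}\label{eq:convex}
2+\beta a^{1+\alpha}-e_*a\geq c_*(a-a_*)^2,\qquad0\leq a\leq M,
\end{equation}
for some $c_*=c_*(\alpha)>0$. The next lemma extends this bound to finite strips whose upper boundary has slowly varying slope.

\begin{lemma}\label{lem:strip}
There is $h=h(\alpha)\geq1$ with the following property. Let $I$ be an interval of length $L<\infty$, let $\delta\geq0$, and let $\tau\in C^1(I)$ be positive with $\abs{\tau'}\leq1$. Assume that
\begin{equation}\label{eq:osc}
\abs{\tau'(s')-\tau'(s)}\leq\delta\qquad\text{whenever }\tau(s)<M\text{ and }\abs{s'-s}\leq h.
\end{equation}
Then $\Omega=\{(s,y):s\in I,\ 0<y<\min\{\tau(s),M\}\}$ satisfies
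\[
2L+V(\Omega)-e_*\abs\Omega\geq-C\bigl(1+L^\alpha+\delta^2L\bigr).
\]
\end{lemma}

\begin{proof}
Put $u=\min\{\tau,M\}$ and
\[
U=\int_I(u-a_*)^2,\qquad
S=\iint_{I\times I}\frac{(u(s)-u(s'))^2}{\abs{s-s'}^{2-\alpha}}\,ds\,ds'.
\]
By bilinearity,
\[
2K_r(a,a')=K_r(a,a)+K_r(a',a')-K_r(\abs{a-a'},\abs{a-a'}).
\]
We insert this into $V(\Omega)=\iint_{I\times I}K_{s-s'}(u(s),u(s'))\,ds\,ds'$ and use \eqref{eq:K} to find
\[
V(\Omega)\geq\beta\int_Iu^{1+\alpha}-M^2\int_I\int_{\R\setminus I}\abs{s-s'}^{\alpha-2}ds'\,ds-\frac S2.
\]
The double integral equals $CL^\alpha$. By \eqref{eq:convex},
\begin{equation}\label{eq:strip1}
2L+V(\Omega)-e_*\abs\Omega\geq c_*U-\frac S2-CL^\alpha.
\end{equation}
Splitting the integral $S$ at $\abs{s-s'}=r_0$ gives, for any $r_0>0$,
\begin{equation}\label{eq:strip2}
S\leq Cr_0^{\alpha-1}U+Cr_0^{1+\alpha}\int_I(u')^2.
\end{equation}

It remains to estimate $u'$, which vanishes almost everywhere on $\{\tau\geq M\}$. Suppose that $[s-h,s+h]\subset I$, $\tau(s)<M$ and $\abs{\tau'(s)}>2\delta$. By \eqref{eq:osc}, $\tau'$ has constant sign on $[s-h,s+h]$ and modulus at least $\abs{\tau'(s)}/2$. In the direction in which $\tau$ decreases we have $u=\tau$. Hence
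\[
\abs{u'(s)}\leq\frac2h\max_\pm\abs{u(s\pm h)-u(s)}.
\]
Using $\abs{u'}\leq1$ near the ends of $I$, we conclude that
\begin{equation}\label{eq:strip3}
\int_I(u')^2\leq2h+4\delta^2L+32h^{-2}U.
\end{equation}
We choose first $r_0$ and then $h$ so large that \eqref{eq:strip2} and \eqref{eq:strip3} yield $S\leq2c_*U+C(1+\delta^2L)$. The claim now follows from \eqref{eq:strip1}.
\end{proof}

\section{Control of Thin Regions}\label{sec:thin}

After a change of scale, carried out in Section~\ref{sec:proof}, the energy takes the form
\begin{equation}\label{eq:G}
\cG(E)=P(E)+\Lambda W(E)+V(E),\qquad\Lambda=R^{1+\alpha},
\end{equation}
with a large parameter $R$. We fix
\[
A=\max\{2\cdot46^2e_*^2,\ 400(e_*+1)\}
\]
and set
\[
\ell=R^\alpha\log R,\qquad b=\ell^{1-\alpha/2},\qquad\theta=Ab^2/\Lambda.
\]
Below, $R$ is always sufficiently large depending on $\alpha$. The symbol $o(1)$ stands for a quantity that tends to zero as $R\to\infty$ at a rate depending only on $\alpha$. We have $b\to\infty$, $b=o(\ell)$ and
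\begin{equation}\label{eq:scales}
\begin{split}
\theta&=AR^{\alpha-1-\alpha^2}(\log R)^{2-\alpha}=o(R^{\alpha-1}),\\
\theta\ell&=AR^{-(1-\alpha)^2}(\log R)^{3-\alpha}=o(1).
\end{split}
\end{equation}

Let $E$ be admissible, of any area, and let $v(x)=\int_E\abs{x-y}^{\alpha-2}dy$. The boundary of $E$ consists of finitely many disjoint Jordan curves, which we orient so that $E$ lies on the left. A point $z\in\R^2$ is called \emph{regular} if
\begin{equation}\label{eq:regular}
\abs{E\cap B(z,10\ell)}<Ab^2
\qquad\text{and}\qquad
\int_{\partial E\cap B(z,10\ell)}\kappa^2<\theta,
\end{equation}
and \emph{singular} otherwise.

\begin{lemma}\label{lem:graphs}
Let $p\in\partial E$ be regular. Choose coordinates in which $p=0$, the oriented tangent at $p$ is $(1,0)$ and the inner normal is $(0,1)$. Then there are $C^1$ functions $f<f^*$ on $[-2\ell,2\ell]$ with
\[
f(0)=0,\qquad\abs{f'}+\abs{(f^*)'}=o(1),\qquad f^*-f\leq\sqrt{2A}\,b,
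\]
such that both graphs lie in $\partial E$ and the region between them lies in $E$.
\end{lemma}

We call this region the \emph{strip at $p$}. Its lower graph is oriented from left to right, and its upper graph from right to left.

\begin{proof}
Let $q\in\partial E\cap B(0,3\ell)$, and follow the boundary from $q$ for a length $6\ell$ in both directions. We stay inside $B(0,10\ell)$, so the tangent turns by at most $\sqrt{12\ell\theta}=o(1)$. In particular the curve does not close up, and it is a nearly straight arc. For $q=p$ this arc contains the graph of a function $f$ on $[-5\ell,5\ell]$ with slope $o(1)$.

Now let $q=(q_1,q_2)\in\partial E$ with $\abs{q_1}\leq2\ell$ and $\abs{q_2}=o(\ell)$. The arc through $q$ also has slope $o(1)$, since otherwise it would cross the graph of $f$ at a nonzero angle. It therefore contains a graph over $[-2\ell,2\ell]$. As $\partial E$ is embedded, two such graphs are either equal or disjoint.

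The band $\{\abs{x_1}\leq2\ell,\ 0<x_2-f(x_1)<\sqrt{b\ell}\}$ has area larger than $Ab^2$, so it is not contained in $E$. Points just above the graph of $f$ belong to $E$, and so the band meets $\partial E$. The graph through such a boundary point crosses the positive $x_2$-axis at height $o(\ell)$.

Let $f^*$ be the graph through the first boundary point on the positive $x_2$-axis. A boundary point strictly between $f$ and $f^*$ would lie on a graph that crosses this half-axis earlier, which is impossible. Hence the region between $f$ and $f^*$ lies in $E$. Finally, $f^*-f$ is $1$-Lipschitz and of size $o(\ell)$. The region therefore has area at least $\frac12\max(f^*-f)^2$, and the last bound follows from \eqref{eq:regular}.
\end{proof}

We now introduce coordinates on the strips. Since $\kappa$ is only square integrable, we use an averaged normal. Let $\gamma$ be a periodic arclength parametrization of a boundary curve, with tangent $T$ and inner normal $\nu$. Define
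\[
N(s)=\frac1{2b}\int_{s-b}^{s+b}\nu,\qquad
k(s)=\int_{s-b}^{s+b}\abs\kappa,\qquad
\Phi(s,y)=\gamma(s)+yN(s).
\]
Then $\abs{N-\nu}\leq k$ and $\abs{N'}\leq k/(2b)$. The map $\Phi$ is of class $C^1$, and in the operator norm
\begin{equation}\label{eq:DPhi}
\bigl\|D\Phi(s,y)-(T(s),\nu(s))\bigr\|\leq\Bigl(1+\frac{\abs y}{2b}\Bigr)k(s).
\end{equation}

Suppose that $p=\gamma(s_0)$ is regular, and use the coordinates of Lemma~\ref{lem:graphs}. For $\abs{s-s_0}\leq\ell$ we have $k(s)\leq\sqrt{2b\theta}=o(1)$. Therefore
\begin{equation}\label{eq:near-id}
D\Phi=\mathrm{Id}+o(1)\qquad\text{on }\{\abs{s-s_0}\leq\ell,\ \abs y\leq3\sqrt A\,b\},
\end{equation}
and $\Phi$ is injective on this rectangle. Along each line $y\mapsto\Phi(s,y)$, the functions $x_2-f(x_1)$ and $x_2-f^*(x_1)$ increase at rate $1+o(1)$. The line thus enters $E$ at $y=0$ and first returns to $\partial E$ on the upper graph, at some $y=\tau(s)\in(0,3\sqrt A\,b)$.

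We call $\{\Phi(s,y):0<y<\tau(s)\}$ the \emph{fiber} with foot $\gamma(s)$, and we denote its other endpoint by $\sigma(s)=\Phi(s,\tau(s))$. These objects do not depend on the choice of $p$.

\begin{lemma}\label{lem:fibers}
The fibers have the following properties.
\begin{enumerate}
\item[(i)] On a boundary arc consisting of regular points, $\tau$ satisfies the assumptions of Lemma~\ref{lem:strip} with $\delta=C\sqrt\theta$.
\item[(ii)] A point of $E$ lies on at most two fibers with regular feet.
\item[(iii)] Fibers with distinct feet on the same arc of regular points are disjoint.
\item[(iv)] Let $x\in E$ and suppose that all points of $B(x,\ell)$ are regular. Then $x$ lies on two fibers with distinct feet in $B(x,\ell)$. If $v(x)<e_*$, its coordinate $y$ is smaller than $M$ on both.
\item[(v)] If $E$ is connected and a whole boundary curve consists of regular points, then $\partial E$ has at most two components.
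\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the implicit function theorem $\tau$ is $C^1$. If $T^*(s)$ denotes the tangent of $\partial E$ at $\sigma(s)$, then
\begin{equation}\label{eq:tau}
\tau'=-\frac{\det(T+\tau N',T^*)}{\det(N,T^*)}.
\end{equation}
In the coordinates above, $T^*=(-1,0)+o(1)$. By \eqref{eq:near-id} we get $\tau'=o(1)$ and $\sigma'=(1,0)+o(1)$. In particular, $\sigma$ moves \emph{against} the orientation of $\partial E$, with speed $1+o(1)$.

If $\tau(s_0)<M$, then $\tau\leq M+h$ on $[s_0-h,s_0+h]$. On this interval $T$ and $T^*$ oscillate by at most $C\sqrt\theta$ by \eqref{eq:regular}, and $\abs{N'}\leq\sqrt\theta$. Hence \eqref{eq:tau} implies \eqref{eq:osc}.

(ii) Let $x$ lie on the fiber of a regular point $p$, and let $p'\neq p$ be the regular foot of another fiber through $x$. The segment from $x$ to $p'$ has length at most $Cb$ and lies in $E$ except for its endpoint. So $p'$ lies on one of the two graphs of the strip at $p$, within distance $Cb$ of $p$. The injectivity of $\Phi$ near $p$ excludes the lower graph. The injectivity of $\Phi$ near $p'$ shows that there is no further such foot on the upper graph.

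(iii) Suppose that $\gamma([s,s'])$ consists of regular points, that $\gamma(s)\neq\gamma(s')$, and that the two fibers meet. By the proof of (ii), $\gamma(s')$ lies on the upper graph of the strip at $\gamma(s)$, within distance $Cb$ of $\sigma(s)$. Since $\gamma([s,s+\ell])$ lies on the lower graph, we have $s'-s\geq\ell$.

By continuity, $\sigma([s,s'])$ lies on the curve $\gamma$. We can therefore write $\sigma=\gamma\circ\varphi$ on $[s,s']$, with a real function $\varphi$ such that $\varphi'\leq-1/2$ and $\abs{\varphi(s)-s'}\leq Cb$. Then
\[
\varphi(s)\geq s+\ell-Cb>s,\qquad\varphi(s')\leq s'+Cb-\ell/2<s'.
\]
Hence $\varphi$ has a fixed point. There $\sigma=\gamma$, which contradicts $\tau>0$.

(iv) We first show that every point $x$ with $\abs{x_1}\leq\ell/2$ in the strip at a regular point $\gamma(s_0)$ lies on a fiber from the lower graph. The function $s\mapsto\det(x-\gamma(s),N(s))$ changes sign on $[s_0-\ell,s_0+\ell]$, so $x=\Phi(s,y)$ for some $s$ in this interval and some $y=o(\ell)$. The monotonicity noted after \eqref{eq:near-id} gives $0<y<\tau(s)$.

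Now let $x$ be as in (iv). By \eqref{eq:regular}, a nearest boundary point $p$ satisfies $\abs{x-p}\leq Cb$. So $p$ is regular, and $x$ lies on the $x_2$-axis in the strip at $p$. The point $p'$ of the upper graph above $x$ is also regular, and it is joined to $x$ by a segment in $E$ of length at most $Cb$. Hence $x$ lies in the strip at $p'$ as well. This gives one fiber through $x$ from each graph, and both feet are within distance $Cb<\ell$ of $x$.

Suppose that $y\geq M$ on one of these fibers. In the coordinates at its foot, the strip then contains the rectangle
\[
[x_1-M/4,\,x_1+M/4]\times[x_2-M/2,\,x_2-M/4].
\]
This rectangle has area $M^2/8$ and lies in $B(x,M)$. Thus $v(x)\geq M^\alpha/8\geq e_*$.

(v) Let $E'\subset E$ be the union of the fibers of this curve $\gamma$. It is open by \eqref{eq:near-id}. Its closure is obtained by adding the images of $\gamma$ and $\sigma$, which are connected subsets of $\partial E$. So $E'$ is also closed in $E$, and therefore $E'=E$. It follows that $\partial E$ is the union of these two images.
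\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

The theorem follows from two estimates for the energy \eqref{eq:G}. We state them first and prove them in Subsections~\ref{sub:upper} and~\ref{sub:lower}.

\begin{lemma}\label{lem:upper}
There are $c_0,C_0>0$ depending only on $\alpha$ such that for $R\geq1$ and $m\geq C_0R$
\[
\inf\{\cG(E):E\text{ admissible},\ \abs E=m\}\leq\bigl(e_*-c_0R^{\alpha-1}\bigr)m.
\]
\end{lemma}

\begin{lemma}\label{lem:lower}
For large $R$, every connected admissible set $E$ satisfies
\[
\cG(E)\geq e_*\abs E-o(1)\,R^{\alpha-1}P(E)-C\bigl(1+P(E)^\alpha\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Propositions~\ref{prop:GNR} and~\ref{prop:one} we may assume $\alpha<1$. Put $t=(\lambda/Q)^{1/(1+\alpha)}$. Then $\cF(tE)=\lambda t\,\cG(E)$, and \eqref{eq:problem} is equivalent to minimizing $\cG$ at area $m$, where
\[
m=t^{-2}=(Q/\lambda)^{\frac2{1+\alpha}},\qquad R^{1+\alpha}=\Lambda=m/\lambda.
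\]
Suppose that $R$ is large, that $m\geq C_0R$, and that $E$ is a minimizer. Then $E$ is connected, and $P(E)\leq e_*m$ by Lemma~\ref{lem:upper}. The two lemmas give
\[
(c_0-o(1))\,R^{\alpha-1}m\leq Cm^\alpha,
\]
and hence $m\leq CR$. So there is $C_1=C_1(\alpha)$ such that no minimizer exists if $R\geq C_1$ and $m\geq C_1R$.

The first condition reads $m\geq C\lambda$, that is, $Q\geq C\lambda^{(3+\alpha)/2}$. The second reads $m^\alpha\geq C/\lambda$, that is, $Q\geq C\lambda^{-(1-\alpha)/(2\alpha)}$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:upper}}\label{sub:upper}

We compare a ring of width $a_*$ with a straight strip. The difference is a regularized self-energy of the circle, of the type introduced for knots by O'Hara \cite{OHara}. The function $r^{2-\alpha}K_r(a_*,a_*)$ is bounded by $a_*^2$ and tends to $a_*^2$ as $r\to\infty$. Substituting $r=2\rho x$ and using dominated convergence, we find
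\[
(2\rho)^{1-\alpha}\left(\int_0^{2\rho}\frac{K_r(a_*,a_*)}{\sqrt{1-r^2/(4\rho^2)}}\,dr-\int_0^\infty K_r(a_*,a_*)\,dr\right)\longrightarrow a_*^2J
\]
as $\rho\to\infty$, where
\[
J=\int_0^1x^{\alpha-2}\Bigl(\frac1{\sqrt{1-x^2}}-1\Bigr)dx-\frac1{1-\alpha}.
\]
If $\alpha$ is replaced by $0$, the integrand increases and has the primitive $(1-\sqrt{1-x^2})/x$. Therefore
\[
J\leq1-\frac1{1-\alpha}<0.
\]
Since $\rho^{-1}$ is of lower order than $\rho^{\alpha-1}$, we obtain from \eqref{eq:ring-local} and \eqref{eq:ring-riesz} that for $\rho\geq C$
\[
\frac{\cG(S_{\rho,a_*})}{2\pi\rho}\leq2+\beta a_*^{1+\alpha}-c\rho^{\alpha-1}+\frac{3\Lambda}{\rho^2}
=e_*a_*-\Bigl(c-3(R/\rho)^{1+\alpha}\Bigr)\rho^{\alpha-1}.
\]
Hence there is $C_2=C_2(\alpha)$ such that
\[
\cG(S_{\rho,a_*})\leq\bigl(e_*-c\rho^{\alpha-1}\bigr)\abs{S_{\rho,a_*}}\qquad\text{for }\rho\geq C_2R.
\]
If $m\geq2\pi a_*C_2R$, there is an integer $n\geq1$ with $\rho=m/(2\pi a_*n)\in[C_2R,2C_2R]$. Taking $n$ such rings and sending their mutual distances to infinity proves the lemma.\qed

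\subsection{Proof of Lemma~\ref{lem:lower}}\label{sub:lower}

We discard a neighborhood of the singular points, cover the thin part of $E$ twice by fibers, and straighten each family of fibers. Write $P=P(E)$ and $W=W(E)$.

\medskip\noindent
\emph{Step 1: Decomposition of the boundary.}
Choose a maximal family of disjoint disks $B(z_i,10\ell)$ with singular centers. It is finite by \eqref{eq:regular}, and every point outside $Z=\bigcup_iB(z_i,21\ell)$ is regular.

Remove from $\partial E$ all points whose distance from $\partial E\cap Z$ along the boundary is less than $\ell$. All removed points lie in $\bigcup_iB(z_i,22\ell)$. What remains consists of regular points. It is a union of finitely many proper arcs, say $n$ of them, and of at most two whole curves, by Lemma~\ref{lem:fibers}(v). We open each whole curve at one point and parametrize all these pieces injectively by arclength on intervals $I_j$ of length $L_j$. Each proper arc is followed by a removed arc of length at least $2\ell$, so
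\begin{equation}\label{eq:waste}
P\geq\sum_jL_j+2\ell n.
\end{equation}

With the functions $\tau$ and $\Phi$ of the corresponding curve, define
\[
\Omega_j=\{(s,y):s\in I_j,\ 0<y<\min\{\tau(s),M\}\},\qquad E_j=\Phi(\Omega_j)\subset E,
\]
and let $\zeta=\frac12\sum_j\mathbf 1_{E_j}$. By Lemma~\ref{lem:fibers}(ii) and (iii), $\zeta\leq1$ and $\Phi$ is injective on each $\Omega_j$. Since $V(E)=\int_Ev$ and $\int_{E_j}v\geq V(E_j)$, we have
\begin{equation}\label{eq:split}
V(E)-e_*\abs E\geq\frac12\sum_j\bigl(V(E_j)-e_*\abs{E_j}\bigr)+\int_E(1-\zeta)(v-e_*).
\end{equation}

\medskip\noindent
\emph{Step 2: The uncovered part.}
We claim that
\begin{equation}\label{eq:uncovered}
\frac\Lambda2W+\int_E(1-\zeta)(v-e_*)\geq0.
\end{equation}
Let $x\in E$ lie outside $\bigcup_iB(z_i,23\ell)$ and satisfy $v(x)<e_*$. By Lemma~\ref{lem:fibers}(iv), $x$ lies at height less than $M$ on two fibers whose feet were not removed. By (iii) the feet belong to different pieces, so $\zeta(x)=1$. The integrand in \eqref{eq:uncovered} can therefore be negative only in the disks $B(z_i,23\ell)$.

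If $v<e_*$ at some point of such a disk, then
\[
\abs{E\cap B(z_i,23\ell)}\leq e_*(46\ell)^{2-\alpha}\leq46^2e_*b^2.
\]
So the negative part of the integrand contributes at most $46^2e_*^2b^2\leq Ab^2/2$ for each $i$.

Each of the disjoint disks $B(z_i,10\ell)$ compensates for this loss. If the second inequality in \eqref{eq:regular} fails at $z_i$, the disk contributes at least $\Lambda\theta/2=Ab^2/2$ to $\Lambda W/2$. If the first one fails, then on the disk
\[
v\geq Ab^2(20\ell)^{\alpha-2}\geq A/400\geq e_*+1.
\]
Moreover $\zeta=0$ there, because each $E_j$ lies within distance $M$ of the complement of $Z$. The disk then contributes at least $Ab^2$ to the positive part of the integral. This proves \eqref{eq:uncovered}.

\medskip\noindent
\emph{Step 3: Straightening.}
On $I_j\times[0,M]$, the matrix $D\Phi$ differs from a rotation by at most $2k(s)=o(1)$, by \eqref{eq:DPhi}. Thus $\abs{\det D\Phi-1}\leq Ck(s)$. Integrating along segments, we also find
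\[
\abs{\Phi(s,y)-\Phi(s',y')}\leq\bigl(1+2\bar k(s,s')\bigr)\abs{(s,y)-(s',y')},
\]
where $\bar k(s,s')$ is the mean of $k$ between $s$ and $s'$. The kernel is decreasing and $\Phi$ is injective on $\Omega_j$. A change of variables therefore gives
\[
V(E_j)\geq V(\Omega_j)-C\iint_{I_j\times I_j}K_{s-s'}(M,M)\bigl(k(s)+k(s')+\bar k(s,s')\bigr)\,ds\,ds'.
\]
For fixed $r=s-s'$, each of the three terms in the bracket has integral at most $\int_{I_j}k$. Since $K_r(M,M)$ is integrable in $r$ and $\abs{E_j}\leq\abs{\Omega_j}+C\int_{I_j}k$, we obtain
\[
V(E_j)-e_*\abs{E_j}\geq V(\Omega_j)-e_*\abs{\Omega_j}-C\int_{I_j}k.
\]
Lemma~\ref{lem:strip} and Lemma~\ref{lem:fibers}(i) now yield
\begin{equation}\label{eq:piece}
L_j+\frac12\bigl(V(E_j)-e_*\abs{E_j}\bigr)\geq-C\Bigl(1+L_j^\alpha+\theta L_j+\int_{I_j}k\Bigr).
\end{equation}

\medskip\noindent
\emph{Step 4: Summation.}
Combining \eqref{eq:waste}--\eqref{eq:piece}, we arrive at
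\[
\cG(E)-e_*\abs E\geq\frac\Lambda2W+2\ell n-C\theta P-C\sum_j\int_{I_j}k-C\sum_j(1+L_j^\alpha).
\]
The remaining bending energy absorbs the terms containing $k$, because $b^2/\Lambda=\theta/A$ and
\[
C\sum_j\int_{I_j}k\leq Cb\int_{\partial E}\abs\kappa\leq\frac\Lambda2W+\frac{Cb^2}{\Lambda}P.
\]
For each of the $n$ proper arcs, Young's inequality gives
\[
C(1+L_j^\alpha)\leq2\ell+C\ell^{1-1/\alpha}L_j.
\]
There are at most two other pieces, and they contribute at most $C(1+P^\alpha)$. Altogether,
\[
\cG(E)\geq e_*\abs E-C\bigl(\theta+\ell^{1-1/\alpha}\bigr)P-C(1+P^\alpha).
\]
Finally, $\theta=o(R^{\alpha-1})$ by \eqref{eq:scales}, and $\ell^{1-1/\alpha}=R^{\alpha-1}(\log R)^{1-1/\alpha}=o(R^{\alpha-1})$. This proves the lemma.\qed

\end{document}
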